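\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\db}{\operatorname{db}_w}
\newcommand{\dg}{\operatorname{dg}_w}
\newcommand{\ptp}{\mathbin{\widehat\otimes}}
\newcommand{\To}{\longrightarrow}
\newcommand{\bt}{\mathbf t}

\title[Ramsey on the half-line]{Ramsey on the half-line:\\ convolution algebras of infinite weak dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the convolution algebras $\ell_1(\Z_+)$ and $L_1(\R_+)$ have nonzero Hochschild cohomology with dual coefficients in every degree. This follows from a general criterion, proved by means of Ramsey's theorem, which settles Johnson's dimension problem for several other classes. The measure algebra $M(G)$ has finite weak bidimension only when $G$ is discrete and amenable, and $L_1(G)^{**}$ only when $G$ is finite. We also determine all regular, commutative or one-sided cancellative semigroups $S$ for which $\ell_1(S)$ has finite weak bidimension.
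\end{abstract}

\maketitle

\section{Introduction}

Completing an algebra can change its homology. The polynomials in one variable have no Hochschild cohomology above degree one. Their completion $\ell_1(\Z_+)$, the algebra of absolutely convergent Taylor series, is the universal unital Banach algebra generated by a contraction, and one would like to know where its cohomology stops.

For Banach algebras this question is usually asked with dual coefficients. The last degree in which $H^n(A,M^*)$ can be nonzero is called the \emph{weak bidimension} of $A$, and it is zero exactly for the amenable algebras. The problem of finding the dimension of nonamenable algebras goes back to Johnson \cite[\S10]{johnson} and was emphasized by Effros and Kishimoto \cite{ek}; see \cite{paterson,selivanov} for the general theory. Monod and Zhou \cite{mz} have just solved it for group algebras: the dimension of $L_1(G)$ is either $0$ or $\infty$. Their classes come from free subgroups, in a measurable sense, so their theorem gives no information on commutative algebras.

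Dales and Duncan \cite{dd} showed that $H^2(A,A)\neq0$ for $A=\ell_1(\Z_+)$, so that the dimension of this algebra is at least $2$; see also \cite[\S1]{choi1} and \cite[\S8]{gw}. In higher degrees the known computations gave zero. Gourdeau, Johnson and White \cite{gjw} proved that $H^n(A,A^*)=0$ for $n\geq2$, and Choi \cite{choi2} obtained vanishing with uniform bounds for the one-dimensional modules. To our knowledge it had not been decided whether the dimension is finite, or even whether it equals $2$.

We show that it is infinite. So is the \emph{weak global dimension}, a smaller invariant which involves only one-sided modules. Our main result, Theorem~\ref{th:main}, gives this conclusion for every Banach algebra which acts triangularly on arbitrarily long $\ell_p$-sums and contains a bounded system of shifts between the summands. The proof uses products of inner derivations. Each of them has a primitive, but Ramsey's theorem shows that the primitives cannot be chosen by a bounded homomorphism.

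The criterion applies to $\ell_1(\Z_+)$, to $L_1(\R_+)$ and its weighted versions, and to the Volterra algebra (Section~\ref{sec:half}). It also applies to $M(G)$ for nondiscrete $G$ and to $L_1(G)^{**}$ for infinite $G$ (Section~\ref{sec:measures}). This extends from degree one to all degrees the nonamenability theorems of Dales, Ghahramani and Helemskii \cite{dgh} and of Ghahramani, Loy and Willis \cite{glw}. In Section~\ref{sec:semigroups} we consider a semigroup $S$ which is regular, commutative or cancellative on one side. We prove that $\ell_1(S)$ has finite weak bidimension if and only if $S$ is regular, its subgroups are amenable and its chains of idempotents have bounded length. The antecedents in dimension zero are due to Gr{\o}nb{\ae}k \cite{gronbaek} and to Duncan and Paterson \cite{dp}. The theorem of Monod and Zhou is used only to deal with nonamenable discrete groups.

\section{Preliminaries}

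\subsection{Homological setup}
Our reference for relative homology is \cite{helemskii}. Throughout, $A$ is a complex Banach algebra and $A_+=A\oplus_1\C1$ is its unitization, formed even if $A$ has a unit. Modules are Banach modules and homomorphisms are bounded. An exact sequence is \emph{admissible} if it splits as a sequence of Banach spaces. Projectivity, injectivity and $\Ext$ refer to admissible sequences. A module is \emph{flat} if its dual is injective, and its flat dimension is the injective dimension of its dual. We put
\begin{align*}
\db A&=\sup\{n: H^n(A,M^*)\neq0\text{ for some bimodule }M\},\\
\dg A&=\sup\{n: \Ext^n_A(Y,X^*)\neq0\text{ for some $X$ and $Y$}\},
\end{align*}
where $X$ runs over the left modules and $Y$ over the right modules. Since $\Ext_A^n(Y,X^*)=H^n(A,(X\ptp Y)^*)$, one has $\dg A\leq\db A$. Neither number changes when $A$ is replaced by $A_+$ or by the opposite algebra. By dimension shifting, $\db A=\infty$ means that in \emph{every} degree some dual bimodule has nonzero cohomology.

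Let $X$ be a left module. We write $\mathscr C^k=(A_+\ptp A^{\ptp k}\ptp X)^*$ and treat its elements as multilinear forms. This is an injective right module under $(\psi\cdot x)(y,\dots)=\psi(xy,\dots)$. The standard admissible resolution $0\to X^*\to\mathscr C^0\to\mathscr C^1\to\cdots$ has differential
\begin{equation}\label{eq:d}
\begin{aligned}
\partial\psi(y,x_n,\dots,x_1,\xi)={}&\psi(yx_n,x_{n-1},\dots,x_1,\xi)\\
&+\sum_{j=1}^{n-1}(-1)^{n-j}\psi(y,x_n,\dots,x_{j+1}x_j,\dots,x_1,\xi)\\
&+(-1)^n\psi(y,x_n,\dots,x_2,x_1\xi).
\end{aligned}
\end{equation}
Let $\mathscr Z^k$ be the kernel of $\partial$ in $\mathscr C^k$.

\begin{lem}\label{lem:section}
Let $n\geq1$. If $\Ext_A^n(Y,X^*)=0$ for all right modules $Y$, then there is a homomorphism $\sigma:\mathscr Z^n\To\mathscr C^{n-1}$ such that $\partial\sigma\phi=\phi$ for all $\phi\in\mathscr Z^n$.
\end{lem}

\begin{proof}
Dimension shifting gives $\Ext^1_A(\mathscr Z^n,\mathscr Z^{n-1})=\Ext^n_A(\mathscr Z^n,X^*)=0$. Hence the admissible sequence $0\to\mathscr Z^{n-1}\to\mathscr C^{n-1}\to\mathscr Z^n\to0$ splits.
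\end{proof}

\subsection{Groups and quotients}\label{sec:quoted}
The following results are needed only in Sections~\ref{sec:measures} and~\ref{sec:semigroups}. Recall that the bounded cohomology $H_b^n(G,V^*)$ of a discrete group is $H^n(\ell_1(G),V^*)$, where $G$ acts trivially on one side.
\begin{itemize}
\item[(A)] If $G$ is amenable then $\db\ell_1(G)=0$ \cite[Theorem 2.5]{johnson}. If it is not, then for every $n$ there is an isometric Banach $G$-module $V$ with $H^n_b(G,V^*)\neq0$ \cite[Theorem A]{mz}. Complexifying $V$ if necessary, we get $\dg\ell_1(G)=\infty$.
\item[(B)] If a closed ideal $I$ of $A$ has a bounded approximate identity, then $\db (A/I)\leq\db A$ \cite{lw}.
\end{itemize}

\subsection{Configurations and packets}
Fix $n\geq2$. A \emph{configuration} is a set of $2n$ positive integers, which we always label as
\[
T=\{t_1<a_1<t_2<a_2<\dots<t_n<a_n\}.
\]
We put $a_0=0$ and $\bt=(t_1,\dots,t_n)$. For $1\leq j<n$, we say that configurations $T^1,\dots,T^m$ form a \emph{$j$-packet} if they agree in all entries other than $t_j,a_j,t_{j+1}$, and $t_{j+1}^i<t_j^{i+1}$ for $i<m$. They form an \emph{$n$-packet} if they agree in all entries other than $t_n,a_n$, and $a_n^i<t_n^{i+1}$ for $i<m$.

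\begin{lem}\label{lem:ramsey}
For every $m$ there is $N$ with the following property. If $\Theta_1,\dots,\Theta_n$ are scalar functions such that $\sum_j|\Theta_j(T)|\geq1$ for all configurations $T\subset\{1,\dots,N\}$, then for some $j$ there is a $j$-packet $T^1,\dots,T^m$ in $\{1,\dots,N\}$ with $\sum_i|\Theta_j(T^i)|\geq m/n$.
\end{lem}

\begin{proof}
Colour $T$ by the least $j$ for which $|\Theta_j(T)|\geq1/n$. If $N$ is large, Ramsey's theorem \cite{ramsey} provides a set of $2n+3m$ integers all of whose $2n$-element subsets have the same colour $j$. Use its first $2j-2$ elements for the entries preceding $t_j$. If $j<n$, use the next $m$ triples for $(t_j^i,a_j^i,t^i_{j+1})$ and take the later entries from what remains. If $j=n$, use the next $m$ pairs for $(t_n^i,a_n^i)$.
\end{proof}

\section{Construction of the cocycles}\label{sec:main}

\subsection{Staircases}
The following notion is modelled on the action of the shift on $\ell_p(\Z_+)$.

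\begin{defin}\label{def:stair}
Let $1\leq p<\infty$ and $C\geq1$. A \emph{$(p,C)$-staircase of height $N$} for $A$ consists of a left module $E$ with $\|xv\|\leq C\|x\|\|v\|$, unit vectors $e_0,\dots,e_N\in E$ and elements $u_1,\dots,u_N\in A$, subject to these conditions:
\begin{itemize}
\item[(a)] The Banach space $E$ is an $\ell_p$-sum $F_0\oplus_p\dots\oplus_pF_N$, and each tail $E_t=F_t\oplus\dots\oplus F_N$ is a submodule.
\item[(b)] $e_a\in F_a$ for all $a$, and $u_ae_{a-1}=e_a$ for $a\geq1$.
\item[(c)] The products $u_{b,a}=u_bu_{b-1}\cdots u_{a+1}$, where $0\leq a<b\leq N$, have norm at most $C$.
\end{itemize}
\end{defin}

\begin{thm}\label{th:main}
Suppose that, for some fixed $p$ and $C$, the algebra $A$ has $(p,C)$-staircases of every height. Then there is a left $A$-module of infinite flat dimension. In particular $\dg A=\db A=\infty$.
\end{thm}

The proof occupies the rest of the section. We first work with a single staircase. Let $P_t$ be the natural projection of $E$ onto $E_t$, with $E_{N+1}=0$. We use the same letter for $x\in A_+$ and for the operator it induces on $E$. Since $E_t$ is a submodule,
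\[
D_t(x)=P_tx-xP_t=P_tx(1-P_t).
\]
Thus $D_t$ is a derivation of norm at most $C$ from $A$ to the operators on $E$, and $D_t(x)$ vanishes on $E_t$. The next lemma says that certain sums of $m$ terms built from these derivations have norm $o(m)$.

\begin{lem}\label{lem:sums}
Let $1\leq s_1<s_1'\leq s_2<s_2'\leq\dots\leq s_m<s_m'\leq N+1$ and $x,x'\in A$.
\begin{itemize}
\item[(a)] If $|\lambda_i|\leq1$, then $\big\|\sum_i\lambda_iD_{s_i'}(x')D_{s_i}(x)\big\|\leq4C^2\|x'\|\|x\|$.
\item[(b)] If $\eta_i\in E^*$ vanishes on $E_{s_i'}$ for each $i$, then
\[
\Big\|\sum_i\eta_i\circ D_{s_i}(x)\Big\|\leq2Cm^{1-1/p}\|x\|\max_i\|\eta_i\|.
\]
\end{itemize}
\end{lem}

\begin{proof}
The operators $R_i=P_{s_i}-P_{s_i'}$ are the projections onto disjoint blocks of the $\ell_p$-sum. Invariance of the tails gives
\[
P_{s_i'}x'R_i=x'R_i-R_ix'R_i,\qquad R_ix(1-P_{s_i})=R_ix-R_ixR_i.
\]

(a) Since $(1-P_{s'_i})P_{s_i}=R_i$, we have $D_{s_i'}(x')D_{s_i}(x)=P_{s_i'}x'R_ix(1-P_{s_i})$. The sum therefore equals
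\[
x'\Big(\sum\lambda_iR_i\Big)x-\Big(\sum\lambda_iR_ix'R_i\Big)x-x'\Big(\sum\lambda_iR_ixR_i\Big)+\sum\lambda_iR_ix'R_ixR_i .
\]
Each of the four sums is block diagonal, so its norm is the largest norm of a block. Hence each of the four terms has norm at most $C^2\|x'\|\|x\|$.

(b) As $\eta_iP_{s_i}=\eta_iR_i$, we have $\eta_i(D_{s_i}(x)v)=\eta_i(R_ixv)-\eta_i(R_ixR_iv)$. Now apply the inequality $\sum_i\|R_iw\|\leq m^{1-1/p}\|w\|$ to $w=xv$ and to $w=v$.
\end{proof}

\subsection{The module}
Let $b_1,\dots,b_N$ be the unit vectors of $\ell_\infty^N$. Let $A$ act on the first factor of $E\ptp\ell_\infty^N$ and consider the quotient module
\[
X_N=\big(E\ptp\ell_\infty^N\big)\Big/\sum_{t=1}^NE_t\otimes b_t .
\]
If $\xi_t$ denotes the class of $e_0\otimes b_t$, then
\begin{equation}\label{eq:xi}
u_{a,0}\,\xi_t=0\quad\text{for }a\geq t,\qquad\qquad\Big\|\sum_t\lambda_t\xi_t\Big\|\leq\max_t|\lambda_t|.
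\end{equation}
Choose a staircase of each height and let $X$ be the $\ell_1$-sum of the modules $X_N$. From now on $\mathscr C^k$ and $\mathscr Z^k$ refer to this $X$.

Given $N$, a tuple $\bt=(t_1,\dots,t_n)$ in $\{1,\dots,N\}$ and $\eta\in E^*$, put
\[
\phi_{\bt,\eta}(y,x_n,\dots,x_1,v\otimes c)=c(t_1)\,\eta\big(y\,D_{t_n}(x_n)\cdots D_{t_1}(x_1)v\big)
\]
for $v\in E$ and $c\in\ell_\infty^N$. This vanishes when the last argument lies in some $E_t\otimes b_t$, so it passes to $X_N$. We extend it by zero to the other summands of $X$. Because the $D_t$ are derivations, the sum defining $\partial\phi_{\bt,\eta}$ telescopes to zero. Thus $\phi_{\bt,\eta}\in\mathscr Z^n$. Writing $(\eta x)(v)=\eta(xv)$, we also have
\begin{equation}\label{eq:action}
\phi_{\bt,\eta}\cdot x=\phi_{\bt,\eta x}\qquad(x\in A).
\end{equation}

\subsection{No bounded choice of primitives}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
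Suppose that $X$ has finite flat dimension. For some $n\geq2$ we then have a homomorphism $\sigma$ as in Lemma~\ref{lem:section}. Fix $m$, take $N$ from Lemma~\ref{lem:ramsey} and work with the staircase of height $N$. Note that $\sigma$ does not depend on $m$. Choose functionals $e_a^*\in E^*$ of norm one such that $e_a^*(e_a)=1$ and $e_a^*$ vanishes on $F_b$ for $b\neq a$.

Given a configuration $T\subset\{1,\dots,N\}$, put $w_j=u_{a_j,a_{j-1}}$ and $\phi_T=\phi_{\bt,e_{a_n}^*}$. Since $a_{j-1}<t_j<a_j$, we have $D_{t_j}(w_j)e_{a_{j-1}}=e_{a_j}$, whence
\[
\phi_T(1,w_n,\dots,w_1,\xi_{t_1})=1.
\]
Write $\phi_T=\partial\sigma\phi_T$ and expand by (\ref{eq:d}). The last term vanishes, because $w_1\xi_{t_1}=0$. Up to sign, the other terms are
\begin{align*}
\Theta_j(T)&=(\sigma\phi_T)(1,w_n,\dots,w_{j+1}w_j,\dots,w_1,\xi_{t_1})\qquad(1\leq j<n),\\
\Theta_n(T)&=\big(\sigma(\phi_T\cdot w_n)\big)(1,w_{n-1},\dots,w_1,\xi_{t_1}).
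\end{align*}
In the second line we used that $\sigma$ is a homomorphism. Therefore $\sum_j|\Theta_j(T)|\geq1$. We claim that every $j$-packet $T^1,\dots,T^m$ satisfies
\begin{equation}\label{eq:claim}
\sum_{i=1}^m|\Theta_j(T^i)|\leq4C^{2n+2}\|\sigma\|\,m^{1-1/p}.
\end{equation}
Together with Lemma~\ref{lem:ramsey} this gives $m^{1/p}\leq4nC^{2n+2}\|\sigma\|$ for all $m$, a contradiction. To prove the claim, choose scalars $\lambda_i$ of modulus one with $\lambda_i\Theta_j(T^i)=|\Theta_j(T^i)|$.

\smallskip
\emph{Case $j<n$.} The forms $\phi_{T^i}$ differ only in the factor $D_{t^i_{j+1}}(x_{j+1})D_{t^i_j}(x_j)$ and, if $j=1$, in the scalar $c(t_1^i)$. The norm of a linear combination of them can be computed on elementary tensors $v\otimes c$ with $\|v\|,\|c\|\leq1$. So Lemma~\ref{lem:sums}(a), applied with coefficients $\varepsilon_i\lambda_ic(t_1^i)$, shows that
\begin{equation}\label{eq:signs}
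\Big\|\sum_i\varepsilon_i\lambda_i\phi_{T^i}\Big\|\leq4C^{n+1}\qquad\text{for all signs }\varepsilon_i.
\end{equation}
The product $w_{j+1}w_j=u_{a_{j+1},a_{j-1}}$ does not involve $a_j$. Hence the list $\mathbf w=(1,w_n,\dots,w_{j+1}w_j,\dots,w_1)$ is the same for all $i$, and the product of the norms of its entries is at most $C^{n-1}$. If $j>1$ the vector $\xi_{t_1}$ is also independent of $i$, and
\[
\sum_i|\Theta_j(T^i)|=\Big(\sigma\sum_i\lambda_i\phi_{T^i}\Big)(\mathbf w,\xi_{t_1})\leq4C^{2n}\|\sigma\|.
\]
If $j=1$ the indices $t_1^i$ are distinct. Averaging over independent random signs and using (\ref{eq:xi}) and (\ref{eq:signs}), we obtain
\[
\sum_i|\Theta_1(T^i)|=\mathbb E\,\Big(\sigma\sum_i\varepsilon_i\lambda_i\phi_{T^i}\Big)\Big(\mathbf w,\sum_k\varepsilon_k\xi_{t_1^k}\Big)\leq4C^{2n}\|\sigma\|.
\]

\emph{Case $j=n$.} Since $n\geq2$, the list $(1,w_{n-1},\dots,w_1,\xi_{t_1})$ is the same for all $i$. By (\ref{eq:action}), $\phi_{T^i}\cdot w_n^i=\phi_{\bt^i,\eta_i}$, where $\eta_i=e^*_{a_n^i}w_n^i$. For $y\in A_+$ the functional $\lambda_i\eta_iy$ has norm at most $C^3\|y\|$, and it vanishes on the submodule $E_{a_n^i+1}$. Lemma~\ref{lem:sums}(b), with $s_i=t_n^i$ and $s_i'=a_n^i+1$, yields
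\[
\Big\|\sum_i\lambda_i\,\phi_{T^i}\cdot w_n^i\Big\|\leq2C^{n+3}m^{1-1/p}.
\]
Applying $\sigma$ and evaluating at the common list gives (\ref{eq:claim}).
\end{proof}

\section{Convolution on the half-line}\label{sec:half}

We identify $\ell_1(\Z_+)$ with an algebra of power series in $z$. A weight on $\R_+$ is a continuous, strictly positive, submultiplicative function. The Volterra algebra is $L_1[0,1]$ with truncated convolution.

\begin{thm}\label{th:half}
One has $\dg A=\db A=\infty$ for each of the following algebras:
\begin{itemize}
\item[(a)] $\ell_1(\Z_+)$ and, more generally, any Banach algebra of functions on the disc with continuous inclusions $\ell_1(\Z_+)\subset A\subset H_\infty$;
\item[(b)] $L_1(\R_+)$, the algebra $L_1(\R_+,\omega)$ for any weight $\omega$, and the Volterra algebra.
\end{itemize}
\end{thm}

\begin{proof}
(a) Take $E=H_2$, $E_t=z^tH_2$, $e_a=z^a$ and $u_a=z$. This is a $(2,C)$-staircase, where $C$ bounds the norms of the two inclusions.

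(b) Let $A$ act on $E=L_1[0,1]$ by truncated convolution. Put $h=1/(N+2)$ and let $u$ be the uniform probability density on $[h,h+h/(N+1)]$. For $0\leq a\leq N$ the convolution power $e_a=u^{*(a+1)}$ is a probability density supported in $[(a+1)h,(a+2)h]$. Take $u_a=u$, $F_0=L_1[0,2h]$ and $F_a=L_1[(a+1)h,(a+2)h]$ for $a\geq1$. We get a $(1,C)$-staircase, where $C$ bounds $\omega$ and $1/\omega$ on $[0,1]$.
\end{proof}

On the integers, the most familiar modules already have infinite dimension.

\begin{prop}\label{prop:lp}
For $1\leq p<\infty$ the convolution module $\ell_p(\Z_+)$ has infinite injective dimension over $A=\ell_1(\Z_+)$. In particular this is true of $A$ itself.
\end{prop}

\begin{proof}
Let $X=\ell_q$ with $1/p+1/q=1$, or $X=c_0$ if $p=1$. Denote its unit vectors by $\xi_1,\xi_2,\dots$ and let $z$ act as the backward shift, so that $X^*=\ell_p(\Z_+)$. Let $z$ act as the forward shift on $E=\ell_1(\Z)$, which has unit vectors $e_a$ and coordinate functionals $e_a^*$. Define $D_t$ as before, using the projection onto $E_t=\ell_1(\{t,t+1,\dots\})$. For a configuration $T$ put
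\[
\phi_T(y,x_n,\dots,x_1,\xi_k)=e^*_{a_n}\big(y\,D_{t_n}(x_n)\cdots D_{t_1}(x_1)e_{t_1-k}\big).
\]
Suppose that $y,x_n,\dots,x_1$ are monomials, the adjoined unit counting as one of degree zero. Then this value is $0$ or $1$, and it is $1$ for at most one $k$. Moreover, it can be $1$ only if
\begin{equation}\label{eq:degree}
t_j\leq a_n-\deg(yx_n\cdots x_{j+1})<t_{j+1}\qquad(1\leq j<n).
\end{equation}
Thus $\phi_T$ extends to an element of $\mathscr C^n$ of norm at most one. It lies in $\mathscr Z^n$, because the map $\xi_k\mapsto e_{t_1-k}+E_{t_1}$ intertwines the actions of $z$.

Now repeat the end of the proof of Theorem~\ref{th:main}, with $w_j=z^{a_j-a_{j-1}}$. We still have $w_1\xi_{t_1}=0$ and $\sum_j|\Theta_j(T)|\geq1$. This time $\Theta_n=0$, since $e_{a_n}^*w_n=e^*_{a_{n-1}}$ vanishes on $E_{t_n}$. In a $j$-packet with $j<n$, given monomials satisfy (\ref{eq:degree}) for at most one configuration. So (\ref{eq:signs}) holds with bound $1$. Finally $\|\sum_k\varepsilon_k\xi_{t_1^k}\|=m^{1-1/p}$ for a $1$-packet. Hence $\sum_i|\Theta_j(T^i)|\leq\|\sigma\|m^{1-1/p}$ for every packet, which contradicts Lemma~\ref{lem:ramsey} for large $m$.
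\end{proof}

\section{Measure algebras and second duals}\label{sec:measures}

In this section $G$ is a locally compact group, not necessarily abelian or metrizable. The algebra $L_1(G)^{**}$ carries either Arens product.

\begin{thm}\label{th:measures}\
\begin{itemize}
\item[(a)] The dimensions $\dg M(G)$ and $\db M(G)$ are $0$ if $G$ is discrete and amenable, and $\infty$ otherwise.
\item[(b)] The dimensions $\dg L_1(G)^{**}$ and $\db L_1(G)^{**}$ are $0$ if $G$ is finite, and $\infty$ otherwise.
\end{itemize}
\end{thm}

A finite decreasing chain of bands splits a space of measures into an $\ell_1$-sum, so we look for bands which are left ideals. Using Cantor sets to make convolution products mutually singular is a classical device; see \cite[Chapter 5]{rudin} and \cite{dgh}. We need only the following form of it. Measures are Radon measures, and \emph{continuous} means without point masses.

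\begin{lem}\label{lem:cantor}
Let $\mu$ be a continuous probability on $G$ with compact support $K'$, and let $a\geq1$. There is a continuous probability whose support $K$ is contained in $K'$ and satisfies $\mu(xK^aK^{-a})=0$ for all $x\in G$.
\end{lem}

\begin{proof}
For every $\varepsilon>0$ there is an open neighbourhood $U$ of the identity with $\mu(xU)<\varepsilon$ for all $x$. Indeed, cover $K'$ by finitely many sets $y_iU_i$, where the $U_i$ are open symmetric neighbourhoods of the identity with $\mu(y_iU_i^3)<\varepsilon$, and take $U=\bigcap_iU_i$.

The space $K'$ has no isolated points. We construct compact sets $V_w\subset K'$ with nonempty relative interior, indexed by the binary words $w$, such that $V_{w0}$ and $V_{w1}$ are disjoint subsets of $V_w$. Start with $V_\varnothing=K'$. At stage $k\geq1$, choose two points in the interior of each $V_w$ with $|w|=k-1$, and let $Y_k$ be the set of chosen points. Take $U$ as above for $\varepsilon=2^{-k}/|Y_k^aY_k^{-a}|$. Surround the points of $Y_k$ by disjoint compact relative neighbourhoods, each contained in the corresponding $V_w$, so small that their union $W_k$ satisfies $W_k^aW_k^{-a}\subset Y_k^aY_k^{-a}U$. Then $\mu(xW_k^aW_k^{-a})\leq2^{-k}$ for all $x$.

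Let $\nu$ be a weak* cluster point of the uniform probabilities on the sets $Y_k$. It is supported in $\bigcap_kW_k$. It is continuous because $\nu(V_w)=2^{-|w|}$ for all $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:measures}]
(a) For discrete $G$ this is (A) in Section~\ref{sec:quoted}. Assume that $G$ is not discrete and fix $N$. Let $\mu_N$ be the normalized restriction of Haar measure to a compact neighbourhood of the identity. Applying the lemma for $a=N-1,\dots,1$, we obtain continuous probabilities $\mu_a$ with supports $K_1\subset\dots\subset K_N$ such that $\mu_{a+1}(xK_a^aK_a^{-a})=0$ for all $x$.

Put $L_0=\{1\}$ and $e_0=\delta_1$. For $a\geq1$ put $L_a=K_a^a$ and $e_a=\mu_a*\dots*\mu_1$. Then $e_a$ is carried by $L_a$, while
\begin{equation}\label{eq:null}
e_{a+1}(xL_a)=\int\mu_{a+1}(xL_ay^{-1})\,de_a(y)=0\qquad(x\in G,\ 0\leq a<N).
\end{equation}
For each $a$, the measures $\lambda$ such that $|\lambda|(xL_a)=0$ for all $x$ form a band $I_a$. It is a left ideal, since $|\nu*\lambda|(xL_a)\leq\int|\lambda|(g^{-1}xL_a)\,d|\nu|(g)$. Let $E_0=M(G)$ and $E_t=I_0\cap\dots\cap I_{t-1}$. By (\ref{eq:null}) and the ideal property, $e_t\in E_t$. Also $e_t$ is singular to every measure in $E_{t+1}$, being carried by $L_t$. With $u_a=\mu_a$ we have a $(1,1)$-staircase of height $N$, and Theorem~\ref{th:main} applies.

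(b) The finite case is clear. By passing to opposite algebras it suffices to consider the first Arens product, which is weak* continuous in the left variable. Restriction to $C_0(G)$ is a homomorphism $L_1(G)^{**}\To M(G)$ which maps the unit ball onto the unit ball. If $G$ is not discrete we can therefore lift the $u_a$ of part (a), and we obtain $(1,1)$-staircases for $L_1(G)^{**}$.

Let $G$ be discrete and infinite, so that $L_1(G)^{**}=M(\beta G)$. We recall why the semigroup $\beta G$ contains a free ultrafilter $r$ which can be cancelled on the right; compare \cite[Chapter 8]{hs}. Choose $B=\{g_1,g_2,\dots\}$ so that $g_k\neq g_ig_j^{-1}g_l$ whenever $i,j,l<k$. Distinct left translates of $B$ then have finite intersection. Working separately in each left coset of the countable group generated by $B$, we find cofinite sets $B_g\subset B$ such that the sets $gB_g$, $g\in G$, are pairwise disjoint. Let $r$ be a free ultrafilter containing $B$. If $W\in q\in\beta G$, then $\bigcup_{g\in W}gB_g\in qr$. So $q\mapsto qr$ is injective.

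The sets $L_t=(\beta G)r^t$ form a decreasing sequence of closed left ideals of $\beta G$. We have $r^t\notin L_{t+1}$, for otherwise cancellation would give $1=qr$ for some $q$, whereas $qr$ is free. The band $E_t=M(L_t)$ is weak* closed and invariant under left translations, so it is a left ideal of $M(\beta G)$. Taking $e_a=\delta_{r^a}$ and $u_a=\delta_r$ we get $(1,1)$-staircases of every height.
\end{proof}

\section{A closer look at semigroups}\label{sec:semigroups}

Let $S$ be a semigroup and let $S^1$ be obtained by adjoining a new identity, so that $\ell_1(S)_+=\ell_1(S^1)$. An element $s$ is \emph{regular} if $s\in sSs$, and $S$ is regular if all its elements are. Idempotents are ordered by $e\leq f$ if $ef=fe=e$. We refer to \cite{howie} for Green's relations and Rees' theorem. We begin with two obstructions which hold for every semigroup.

\begin{prop}\label{prop:necessary}
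Suppose that $\db\ell_1(S)<\infty$. Then:
\begin{itemize}
\item[(a)] The chains of principal left ideals of $S$ have bounded length, and so do the chains of principal right ideals.
\item[(b)] Every subgroup of $S$ is amenable.
\end{itemize}
\end{prop}

\begin{proof}
(a) Given $S^1s_0\supsetneq\dots\supsetneq S^1s_N$, write $s_a=v_as_{a-1}$ with $v_a\in S$. Then $E_t=\ell_1(S^1s_t)$, $e_a=\delta_{s_a}$ and $u_a=\delta_{v_a}$ define a $(1,1)$-staircase. Theorem~\ref{th:main} bounds $N$. For right ideals use the opposite semigroup.

(b) Let $G$ be a subgroup with identity $e$. It acts freely on $R=\{r\in eS:e\in rS\}$ by left multiplication, and $G$ is one of the orbits. Choose an equivariant map $\gamma:R\To G$ which is the identity on $G$. Given an isometric Banach $G$-module $V$, let $M$ be the space of bounded functions $F:eS\times Se\To V^*$ such that $F(gr,lg')=gF(r,l)$ for $g,g'\in G$. Put $(s\cdot F\cdot s')(r,l)=F(rs,s'l)$ for $s,s'\in S^1$. Then $M$ is a weak* closed submodule of $\ell_1(eS\times Se,V)^*$, and hence a dual $\ell_1(S)$-bimodule.

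Let $c:G^{n+1}\To V^*$ be a bounded homogeneous cocycle. Define
\[
\Phi(s_1,\dots,s_n)(r,l)=c\big(\gamma(r),\gamma(rs_1),\dots,\gamma(rs_1\cdots s_n)\big)
\]
if $rs_1\cdots s_nl\in G$, in which case all the arguments of $\gamma$ lie in $R$, and let the value be $0$ otherwise. This is a bounded $M$-valued cochain. All the terms of its Hochschild coboundary at $(s_1,\dots,s_{n+1})$ and $(r,l)$ are governed by the same condition $rs_1\cdots s_{n+1}l\in G$. When it holds, they add up to zero by the cocycle identity for $c$. So $\Phi$ is a cocycle.

If $n>\db\ell_1(S)$, then $\Phi$ has a bounded primitive $\Psi$. For $F\in M$ and $g\in G$ one has $(g\cdot F)(e,e)=gF(e,e)$ and $(F\cdot g)(e,e)=F(e,e)$. Hence $\Psi(g_1,\dots,g_{n-1})(e,e)$ is a bounded primitive of the inhomogeneous cocycle $c(e,g_1,\dots,g_1\cdots g_n)$. Thus $H_b^n(G,V^*)=0$ for all $V$, and $G$ is amenable by (A).
\end{proof}

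\begin{thm}\label{th:semigroups}
Let $S$ be regular, or commutative, or left or right cancellative. The following are equivalent:
\begin{enumerate}
\item $\db\ell_1(S)<\infty$.
\item $S$ is regular, its subgroups are amenable, and there is $h$ such that every chain of idempotents of $S$ has at most $h$ elements.
\end{enumerate}
In that case $\db\ell_1(S)\leq2h$.
\end{thm}

The commutative case needs a separate argument.

\begin{lem}\label{lem:commutative}
If $S$ is commutative and $\db\ell_1(S)<\infty$, then $S$ is regular.
\end{lem}

\begin{proof}
We work in $S^1$. By Proposition~\ref{prop:necessary}(a), chains of principal ideals have bounded length, and so do chains of idempotents. In particular each $y$ has a power lying in a subgroup, whose identity we denote by $y^\omega$. One has $(yz)^\omega=y^\omega z^\omega$. Also, $y$ is regular if and only if $y=yy^\omega$, and it then belongs to a subgroup.

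Suppose that $S$ is not regular. Consider the pairs $(e,f)$ of idempotents for which there is a nonregular $y$ with $y^\omega=e$ and $fy=y$. Such pairs exist and satisfy $e<f$. Choose one for which the order interval $[e,f]$ is minimal under inclusion. The set $T=\{y\in fS^1:y^\omega\geq e\}$ is a monoid with identity $f$, and $fS^1\setminus T$ is an ideal of $fS^1$, possibly empty. Let $G$ be the group of units of $T$, and let $Q\neq\varnothing$ be the set of nonregular elements of $S^1$ which lie in $T$. By minimality, every $y\in Q$ satisfies $y^\omega=e$, and $gy\neq y$ for all idempotents $g\neq f$ of $T$. Hence $T\setminus(G\cup Q)$ is the union of the sets $gT$ over these idempotents. It follows that $I=fS^1\setminus(G\cup Q)$ is an ideal of $fS^1$.

Let $B=\ell_1(fS^1)/\ell_1(I)$, which we identify with $\ell_1(G\cup Q)$. Multiplication by $\delta_f$ induces a homomorphism of $\ell_1(S^1)$ onto $B$. It has the right inverse $\delta_y\mapsto\delta_y-\delta_{ey}$. This map is multiplicative: if $y,z\in G\cup Q$ and $yz\in I$, then $yz$ is regular with $(yz)^\omega=e$, so that $yz=eyz$. Thus $B$ is a retract of $\ell_1(S^1)$, and $\db B<\infty$ by functoriality.

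If $w,y\in Q$, then $w\notin wyS^1$. Indeed, $w=wyz$ would imply $w=w(yz)^\omega$ and hence $w=we$. So if a product $y_1\cdots y_k$ of elements of $Q$ lies in $Q$, its partial products generate strictly decreasing principal ideals, and $k$ is bounded. Consequently every element of $Q$ is a product of boundedly many \emph{atoms}, that is, elements of $Q\setminus QQ$. The group $G$ permutes $Q$ and permutes the atoms. There are two cases.

Suppose that there are infinitely many orbits of atoms $O_1,O_2,\dots$ Let $\chi$ be the character of $B$ which is $1$ on $G$ and $0$ on $Q$. Each indicator $1_{O_i}$ is a bounded point derivation at $\chi$. So $1_{O_1}\otimes\dots\otimes1_{O_n}$ is an $n$-cocycle with values in $\C_\chi$, and its antisymmetrization is not zero. But for a commutative algebra and a symmetric module, the antisymmetrization of every coboundary is zero. Hence $\db B=\infty$, a contradiction.

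Suppose that there are finitely many orbits of atoms. Then $Q$ has finitely many orbits. Summation over orbits is a homomorphism of $B$ onto a finite-dimensional commutative local algebra $\bar B\neq\C$. Its kernel is the closed ideal generated by the elements $\delta_f-\delta_g$ with $g\in G$. This ideal has the bounded approximate identity $(\delta_f-m_\alpha)$, where $(m_\alpha)$ is an asymptotically invariant net of probabilities on the abelian group $G$. By (B), $\db\bar B<\infty$. But a commutative Artinian local ring of finite global dimension is a field, and we have a contradiction again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:semigroups}]
(1)$\implies$(2)\quad If $e<f$ are idempotents then $S^1e\subsetneq S^1f$. In view of Proposition~\ref{prop:necessary} and Lemma~\ref{lem:commutative}, it only remains to prove regularity when $S$ is, say, left cancellative. For $s\in S$ the chain $s^kS^1$ is eventually constant, so $s^k=s^{k+1}y$ for some $k\geq1$ and $y\in S$. Cancelling gives $s=s^2y$. Then $s\cdot s=s\cdot sys$, and $s=sys$.

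(2)$\implies$(1)\quad We adapt the argument used for finite regular semigroups and quasi-hereditary algebras \cite{nico,dr}, with invariant means in place of finite averages.

Every $\mathscr J$-class contains an idempotent. Let $J'<J$ be two classes and let $f\in J$ be an idempotent. Write an idempotent of $J'$ as $e'=xfy$ with $x,y\in S^1$. Then $fye'xf$ is an idempotent of $J'$ below $f$. So chains of $\mathscr J$-classes have at most $h$ elements. The \emph{height} of a class is the largest size of a chain having it on top. Let $S_i$ be the union of the classes of height at most $i$. These are ideals, with $S_0=\varnothing$ and $S_h=S$. Put $A_i=\ell_1(S^1)/\ell_1(S_i)$. Since $A_h=\C$, it suffices to prove that $\db A_{i-1}\leq\db A_i+2$.

Write $\Lambda=A_{i-1}$ and $B=A_i=\Lambda/K$. The ideal $K$ is the $\ell_1$-sum of the ideals $\ell_1(J)$, where $J$ runs over the classes of height $i$. The principal factor of $J$ contains a primitive idempotent, so it is completely simple or completely $0$-simple. For an idempotent $e\in J$ put $L_e=S^1e\cap J$ and $R_e=eS^1\cap J$, so that $\Lambda e=\ell_1(L_e)$ and $e\Lambda=\ell_1(R_e)$. Rees' theorem gives two facts.

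First, $J$ is a disjoint union of sets $L_e$, and also a disjoint union of sets $R_e$. So $K$ is an $\ell_1$-sum of left modules $\Lambda e$, and also of right modules $e\Lambda$. In particular $K$ is projective on each side.

Second, for a fixed $e\in J$ the multiplication $L_e\times R_e\To J$ is onto, and its fibres are the orbits $\{(lg,g^{-1}r)\}$ of the group $L_e\cap R_e$. Choose one $e$ in each $J$, and let $P$ be the $\ell_1$-sum of the bimodules $\Lambda e\ptp e\Lambda$. Then $P$ is projective, and $K^*$ is the submodule of $P^*$ formed by the functions which are constant on orbits. The groups act by isometric bimodule automorphisms, so their invariant means define a bimodule projection of $P^*$ onto $K^*$ of norm one. Therefore $K$ is a flat bimodule.

We now work with unital bimodules. For every Banach space $Z$, the first fact shows that
\[
0\to K\ptp Z\ptp K\to(K\ptp Z\ptp\Lambda)\oplus(\Lambda\ptp Z\ptp K)\to\Lambda\ptp Z\ptp\Lambda
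\]
is an admissible projective resolution of the $\Lambda$-bimodule $B\ptp Z\ptp B$. If $Z$ is a flat $B$-bimodule, then $Z^*$ is a direct summand of $(B\ptp Z\ptp B)^*$. So $Z$ has flat dimension at most $2$ as a $\Lambda$-bimodule. Now $B$ has an admissible resolution of length $\db B$ by flat $B$-bimodules, and hence its flat dimension as a $\Lambda$-bimodule is at most $\db B+2$. The admissible sequence $0\to K\to\Lambda\to B\to0$ gives the same bound for the flat dimension of the bimodule $\Lambda$, which is $\db\Lambda$.
\end{proof}

Regular cancellative semigroups are groups, so the dichotomy for groups extends as follows.

\begin{cor}
If $S$ is cancellative, then $\db\ell_1(S)$ is $0$ when $S$ is an amenable group and $\infty$ otherwise.
\end{cor}

Likewise, the algebra of a semilattice has finite weak bidimension exactly when its chains have bounded length. The algebra of the bicyclic monoid has infinite weak bidimension.

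\section{Closing remarks}

\subsection{On the definition of a staircase}
In Definition~\ref{def:stair} one cannot replace the $\ell_p$-sum by a decomposition with uniformly bounded projections $P_t$. Let $A=\ell_\infty(\Z_+)$ act pointwise on $E=\ell_\infty(\{0,\dots,N\})$, and take $e_a=1_{[a,N]}$, $F_a=\C e_a$ and $u_a=1_{[a,\infty)}$. Then $\|P_t\|\leq2$ and all the other conditions hold, yet $A$ is amenable.

On the other hand, the criterion is not tied to convolution. Consider the algebra of an infinite nest on a Hilbert space $H$. Choose members $H=E_0\supsetneq\dots\supsetneq E_N\neq0$ of the nest and unit vectors $e_a\in E_a\ominus E_{a+1}$. The rank one partial isometries $u_a$ sending $e_{a-1}$ to $e_a$ belong to the algebra and give a $(2,1)$-staircase. So these algebras have infinite weak global dimension too.

\subsection{Other semigroups}
Some hypothesis on $S$ is needed in Theorem~\ref{th:semigroups}. The matrix units $e_{11},e_{12},e_{22}$ together with $0$ form a nonregular semigroup. Its algebra is the product of $\C$ and the upper triangular $2\times2$ matrices, and it has bidimension one.

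\subsection{Weights on the integers}
Theorem~\ref{th:half} covers every weight on $\R_+$ because all the staircases fit in a bounded interval. This is not possible on $\Z_+$, where condition (c) fails for the shift under a weight such as $e^{\sqrt n}$. We do not know the answer to the following question.

\begin{prob}
Can a commutative unital Banach algebra of finite weak bidimension have a nonzero bounded point derivation?
\end{prob}

\end{document}
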